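# Generators and syzygies of primary ideals with linear steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ideals of finite colength in a polynomial ring in $n+1$ variables whose resolutions are linear, or virtually linear, for $p$ steps. We prove Yang's conjectured lower bound for the number of generators when $p=n-1$, and show that equality characterizes the compressed Gorenstein ideals. For $2\le p\le n-2$ we double the leading term, in the degree of the generators, of the known bound. We also answer Yang's question on subadditivity in the negative: the first nonlinear syzygies of such an ideal can have arbitrarily large degree, even when the generators are quadrics.

## Introduction.

By Krull's theorem an ideal of finite colength in a polynomial ring needs at least as many generators as there are variables. It needs many more if its first few syzygies are linear. To state the known results, let $K$ be an algebraically closed field, let $S=K[x_0,\dots,x_n]$, and let $I\subset S$ be an ideal primary to $\mathfrak m=(x_0,\dots,x_n)$ and generated by forms of degree $d\ge2$. Write $\mu(I)$ for its minimal number of generators, and set
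$$V_i=\operatorname{Tor}_i^S(I,K)_{d+i}.$$
The ideal $I$ is *linear for $p$ steps* if $\operatorname{Tor}_i^S(I,K)=V_i$ for $i\le p$. Eisenbud, Huneke and Ulrich [2006, Proposition 11.1] showed that an ideal that is linear for $n-1$ steps has at least $\dim S_d-\dim S_{d-2}$ generators, with equality exactly when $S/I$ is Gorenstein.

Following Yang [2026], we say that $I$ is *virtually linear for $p$ steps* if the complex of sheaves on $\mathbb P^n$
$$
V_p\otimes\mathcal O(-p)\longrightarrow\cdots\longrightarrow V_1\otimes\mathcal O(-1)\longrightarrow V_0\otimes\mathcal O\longrightarrow\mathcal O(d)\longrightarrow0, \tag{$*$}
$$
obtained from the linear strand of the resolution of $I$, is exact. This weaker condition allows the linear strand to have homology of finite length, so $I$ may have nonlinear syzygies from the first step on. Yang conjectured that if $K=\mathbb C$ and $I$ is virtually linear for $p$ steps, then
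$$
\mu(I)\ \ge\ \binom{p+d}{p}+(n-p)\binom{p+d-1}{p}.
$$
The cases $p=0$ and $p=n$ are elementary. Yang proved the conjecture for $p=1$ and for $d=2$, and obtained in general the bound
$$\mu(I)\ \ge\ \binom{p+d}{p}+(n-p)(p+1)$$
from a dimension count. Our first result holds in any characteristic.

**Theorem 1.** *Suppose that $I$ is virtually linear for $p$ steps, where $1\le p\le n-1$.*

**a)** *Let $T$ be the homogeneous coordinate ring of any $(p+1)$-plane in $\mathbb P^n$. Then*
$$\dim (T/IT)_t\ \le\ \dim T_{2d-2-t}\qquad\text{for all } t\ge d-1 .$$
*In particular,*
$$\mu(I)\ \ge\ \binom{p+d}{p}+\binom{p+d-1}{p}.$$

**b)** *The last inequality is an equality if and only if $p=n-1$ and $S/I$ is Gorenstein with socle in degree $2d-2$. In this case $I$ is linear for $n-1$ steps.*

We prove part a) in section 2 and part b) in section 3. The point is that, from degree $d-1$ on, the dual of the finite length module $T/IT$ is the beginning of a *torsion-free* module. Its growth is therefore governed by the theorems of Macaulay and Gotzmann. Combining Theorem 1 with Yang's result for $p=1$ we get:

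**Corollary 2.** *Yang's conjecture holds for $p=n-1$, for all $n$ and $d$. It holds for all $p$ and $d$ in at most four variables.* ∎

**Example 1.** Take $n=3$ and $p=2$. The dimension count gives $\mu(I)\ge\binom{d+2}{2}+3$, while Theorem 1 gives $\mu(I)\ge(d+1)^2$. Over $\mathbb C$ the latter number is attained by the ideal apolar to a general form of degree $2d-2$.

For fixed $n$ and $2\le p\le n-1$, Theorem 1 raises the leading term of the bound from $d^p/p!$ to $2d^p/p!$. We do not obtain the conjectured $(n-p+1)d^p/p!$ when $2\le p\le n-2$, and for these $p$ and $d\ge3$ the conjecture remains open in general.

Our second result concerns the step after the linear ones. For a finitely generated graded module $M$ over a polynomial ring, let $t_i(M)$ be the largest degree in which $\operatorname{Tor}_i(M,K)$ is nonzero. The ring $S/I$ is said to satisfy *subadditivity* if $t_{a+b}(S/I)\le t_a(S/I)+t_b(S/I)$ for all $a,b$. If $I$ is linear for $p$ steps, subadditivity would give
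$$t_{p+2}(S/I)\ \le\ t_{p+1}(S/I)+t_1(S/I)=2d+p .$$
Yang [2026] proved a sheaf-theoretic form of this inequality: the kernel of the first map in $(*)$ becomes globally generated after twisting by $d+p$. This is a key step in Yang's proof of the Eisenbud–Ulrich conjecture. In the same paper Yang asks whether subadditivity itself holds for these ideals. It does not, and no other bound in terms of $d$ and $p$ can replace it.

**Theorem 3.** *For all integers $p\ge1$, $d\ge2$ and $C$, there are a polynomial ring $S$ over $K$ and an $\mathfrak m$-primary ideal $I\subset S$, generated in degree $d$ and linear for $p$ steps, such that $t_{p+2}(S/I)>C$.*

**Example 2.** For $p=1$ and $d=2$, the construction in section 4 can be started from the fourth Veronese embedding of $\mathbb P^7$. It gives an Artinian ring with
$$(t_1,t_2,t_3)=(2,3,8).$$

Large jumps late in a resolution were produced by Ullery [2014] for ideals of positive dimension. McCullough and Seceleanu [2020] used idealization to construct quadratic Artinian Gorenstein rings for which subadditivity fails at $t_2$, so that the ideal is not linearly presented. As in these papers, we transfer the syzygies of a module to a ring by a square-zero extension. The additional task here is to keep finite colength and linearity at the same time.

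## 1. Macaulay–Gotzmann Theory

In this section $T=K[y_0,\dots,y_q]$, with $q\ge1$. For a subspace $U\subset T_D$, let $\operatorname{Lex}(U)$ be the span of the first $\dim U$ monomials of degree $D$ in the lexicographic order with $y_0>\dots>y_q$. We use two classical results.

**Theorem 1.1** (Macaulay [1927]). *For every subspace $U\subset T_D$ we have $\dim T_1U\ge\dim T_1\operatorname{Lex}(U)$.* ∎

**Theorem 1.2** (Gotzmann [1978]). *If equality holds in Theorem 1.1, then $\dim T_kU=\dim T_k\operatorname{Lex}(U)$ for all $k\ge0$.* ∎

Hulett [1995] and Gasharov [1997] extended these theorems to submodules of free modules. We need only the following special case, which we deduce directly from the statements above.

**Proposition 1.3.** *Let $N$ be a finitely generated torsion-free graded $T$-module, and let $j$ and $e$ be integers.*

a) *If $\dim N_j\le\dim T_e$, then $\dim N_{j-1}\le\dim T_{e-1}$.*

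b) *If $e\ge1$ and both inequalities in a) are equalities, then the submodule generated by $N_{j-1}$ has associated sheaf $\mathcal O_{\mathbb P^q}(e-j)$.*

*Proof.* We may assume that $N\ne0$. We first observe that for every integer $\ell$ there is a homogeneous map of $T$-modules $\varphi:N\to T$, of degree as large as we like, that is injective in degrees $\le\ell$. Indeed, $N$ embeds in a free module $T(a)^r$. Choose a large integer $h>a+\ell$ and set
$$\varphi(f_1,\dots,f_r)=\sum_{i=1}^r f_i\,y_0^{ih}y_1^{(r-i)h}.$$
If the $f_i$ have degree less than $h$, then in each monomial of the $i$-th summand the exponent of $y_0$ lies in the interval $[ih,(i+1)h)$. Thus different summands cannot cancel.

Part a) is clear for $e<0$, since multiplication by $y_0$ is injective on $N$. Let $e\ge0$. Choose $\varphi$ injective in degrees $\le j$, and put $U=\varphi(N_{j-1})\subset T_D$, where we may assume $D\ge e$. The first $\dim T_{e-1}$ monomials of $T_D$ span $y_0^{D-e+1}T_{e-1}$, and the next one is $y_0^{D-e}y_1^e$. If $\dim U>\dim T_{e-1}$, then $T_1\operatorname{Lex}(U)$ contains both $y_0^{D-e+1}T_e$ and $y_0^{D-e}y_1^{e+1}$. Theorem 1.1 gives
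$$\dim N_j\ \ge\ \dim T_1U\ >\ \dim T_e,$$
contrary to the hypothesis.

In the situation of b) we have $\operatorname{Lex}(U)=y_0^{D-e+1}T_{e-1}$ and $\dim T_1U\le\dim T_e$, so equality holds in Theorem 1.1. Let $N'$ be the submodule generated by $N_{j-1}$. Given $k\ge0$, choose $\varphi$ injective in degrees $\le j+k$. By Theorem 1.2,
$$\dim N'_{j-1+k}=\dim T_kU=\dim T_{e-1+k}.$$
Hence $N'$ has the Hilbert polynomial of $T(e-j)$, and in particular it has rank one.

Since $N'$ is torsion-free and $T$ is factorial, $N'\cong J(e')$ for some integer $e'$ and some homogeneous ideal $J$ whose elements have no common factor. The Hilbert polynomial of $T/J$ is zero or has degree at most $q-2$. Comparing coefficients in degree $q-1$ we find $e'=e-j$. It follows that the Hilbert polynomial of $T/J$ is zero, so the sheaf associated to $N'$ is $\mathcal O(e-j)$. ∎

## 2. Proof of Theorem 1a.

Set $q=p+1\ge2$. Let $\Lambda\cong\mathbb P^q$ be a linear subspace of $\mathbb P^n$ with coordinate ring $T$, and put $A=T/IT$.

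The complex $(*)$ is an exact complex of vector bundles ending in a surjection. All its kernels are therefore vector bundles, and it stays exact on restriction to $\Lambda$. We obtain exact sequences of vector bundles on $\Lambda$
$$
0\longrightarrow E_i\longrightarrow V_i\otimes\mathcal O_\Lambda(-i)\longrightarrow E_{i-1}\longrightarrow0\qquad(0\le i\le p),
$$
where $E_{-1}=\mathcal O_\Lambda(d)$. Define
$$N=\bigoplus_{j\in\mathbb Z}N_j,\qquad N_j=H^0\bigl(\Lambda,E_p^*(j-q)\bigr).$$
As the module of twisted global sections of a vector bundle, $N$ is a finitely generated torsion-free $T$-module.

**Proposition 2.1.** *There are isomorphisms $N_{-i}\cong(A_{d-1+i})^*$ for $i\ge0$. Up to a shift in degree, they identify the $T$-module $N/N_{>0}$ with the graded $K$-dual of $A_{\ge d-1}$.*

*Proof.* Let $j\ge-1$. Since $H^1(\mathcal O_\Lambda(j))=0$, the sequence with $i=0$ gives
$$H^1(E_0(j))=\operatorname{coker}\bigl(V_0\otimes T_j\to T_{d+j}\bigr)=A_{d+j}.$$
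For $1\le i\le p$ we have
$$H^i(\mathcal O_\Lambda(j-i))=H^{i+1}(\mathcal O_\Lambda(j-i))=0 .$$
The only group here that is not intermediate cohomology is $H^q(\mathcal O_\Lambda(j-p))$, and it vanishes because $j-p\ge-q$. Thus the connecting maps are isomorphisms
$$A_{d+j}\cong H^1(E_0(j))\cong H^2(E_1(j))\cong\cdots\cong H^{q}(E_p(j)).$$
By Serre duality the last group is dual to $H^0(E_p^*(-j-q-1))=N_{-j-1}$. Both the connecting maps and the duality are compatible with multiplication by linear forms. ∎

*Proof of Theorem 1a.* The ideal $I$ is zero in degree $d-1$, so $\dim N_0=\dim T_{d-1}$. Repeated use of Proposition 1.3a gives
$$\dim A_{d-1+i}=\dim N_{-i}\ \le\ \dim T_{d-1-i}\qquad(i\ge0),$$
which is the first assertion. The space $V_0$ maps onto $(IT)_d$, so the case $i=1$ yields
$$
\mu(I)\ \ge\ \dim T_d-\dim A_d\ \ge\ \dim T_d-\dim T_{d-2}=\binom{p+d}{p}+\binom{p+d-1}{p}. \tag{$**$}
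$$
∎

## 3. Proof of Theorem 1b.

We keep the notation of section 2, and first consider a single $(p+1)$-plane.

**Lemma 3.1.** *If $\dim A_d=\dim T_{d-2}$, then $A$ is Gorenstein with socle in degree $2d-2$.*

*Proof.* Proposition 1.3b, with $j=0$ and $e=d-1$, shows that $E_p^*(-q)$ contains $\mathcal O_\Lambda(d-1)$ as a subsheaf. Taking twisted global sections we get an inclusion $T(d-1)\subset N$. Since $\dim N_{-i}\le\dim T_{d-1-i}$ for $i\ge0$, this inclusion is an equality in degrees $\le0$.

Thus $N/N_{>0}$ is cyclic, generated in degree $1-d$. By Proposition 2.1 the socle of $A_{\ge d-1}$ is one-dimensional and lies in degree $2d-2$. The ring $A$ has no socle in degrees below $d-1$, because it agrees with $T$ up to degree $d-1$. ∎

Next we show that this cannot happen throughout a pencil of planes on each of which the generators of $I$ stay independent.

**Lemma 3.2.** *If $n\ge p+2$, then $\mu(I)>\binom{p+d}{p}+\binom{p+d-1}{p}$.*

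*Proof.* Suppose not. Then both inequalities in $(**)$ are equalities for every $(p+1)$-plane $\Lambda$. Hence $V_0\to T_d$ is always injective, and by Lemma 3.1 the ring $A$ is always Gorenstein with socle degree $2d-2$. Its Hilbert function is symmetric and agrees with that of $T$ up to degree $d-1$, so it is independent of $\Lambda$.

Let $B\cong\mathbb P^1$ be the pencil of $(p+1)$-planes that contain a fixed $p$-plane and lie in a fixed $(p+2)$-plane through it. The linear forms on the members of the pencil make up a vector bundle $\mathcal W\cong\mathcal O_B^{\,q}\oplus\mathcal O_B(1)$, a quotient of $S_1\otimes\mathcal O_B$. Set $\mathcal T=\operatorname{Sym}\mathcal W$ and $r_t=\operatorname{rank}\mathcal T_t$, so that
$$\deg\mathcal T_t=\frac{t\,r_t}{q+1}.$$

The fibers of $\mathcal A=\mathcal T/I\mathcal T$ are the rings $A$. Each $\mathcal A_t$ has fibers of constant dimension and is therefore a vector bundle. In particular $\mathcal L=\mathcal A_{2d-2}$ is a line bundle, and multiplication gives isomorphisms
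$$\mathcal A_t\cong\mathcal A_{2d-2-t}^*\otimes\mathcal L .$$
Taking $t=d-1$, where $\mathcal A_{d-1}=\mathcal T_{d-1}$, we find $\deg\mathcal L=2(d-1)/(q+1)$. Taking $t=d$ we then get
$$\deg\mathcal A_d=r_{d-2}\,\frac{2(d-1)-(d-2)}{q+1}=\frac{d\,r_{d-2}}{q+1}.$$
On the other hand, the exact sequence
$$0\longrightarrow V_0\otimes\mathcal O_B\longrightarrow\mathcal T_d\longrightarrow\mathcal A_d\longrightarrow0$$
gives $\deg\mathcal A_d=d\,r_d/(q+1)$. This is a contradiction, since $r_d>r_{d-2}$. ∎

*Completion of the Proof of Theorem 1.* If equality holds in the bound for $\mu(I)$, then $p=n-1$ by Lemma 3.2. Thus $T=S$, and Lemma 3.1 applies to $A=S/I$. Conversely, if $p=n-1$ and $S/I$ is Gorenstein with socle degree $2d-2$, then $\dim(S/I)_d=\dim S_{d-2}$, which gives equality.

In this case the minimal free resolution $F$ of $S/I$ is self-dual, with $F_{n+1}=S(-2d-n+1)$. For $1\le i\le n$ the generators of $F_i$ have degree at least $d+i-1$. Applying this to $F_{n+1-i}$ and dualizing, we see that they also have degree at most
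$$(2d+n-1)-(d+n-i)=d+i-1.$$
Hence $I$ is linear for $n-1$ steps. ∎

## 4. The failure of subadditivity.

In this section we prove Theorem 3. Fix $p\ge1$. We abbreviate $\operatorname{Tor}_i(M,K)$ to $\operatorname{Tor}_i(M)$, with a superscript for the polynomial ring. We will twice use the following consequence of the Koszul complex: if $M$ vanishes in degrees greater than $e$, then $t_i(M)\le e+i$.

We begin with a Gorenstein ring that has many linear steps and a socle of large degree.

**Lemma 4.1.** *For every $u\ge2$ there is a graded Artinian Gorenstein ring $R=Q/J$, where $Q$ is the polynomial ring on $R_1$, such that $R$ has socle degree $s=(p+2)u$ and $t_a^Q(R)\le a+1$ for $a\le p+3$.*

*Proof.* Put $c=p+3$, and consider the $c$-th Veronese subring of a polynomial ring in $cu$ variables. By Goto and Watanabe [1978] it is Gorenstein of dimension $cu$, with $a$-invariant $-u$. It satisfies $t_a\le a+1$ for $a\le c$. This is due to Green [1984] in characteristic 0; see Bruns, Conca and Römer [2011] for arbitrary characteristic.

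Let $R$ be its quotient by a regular sequence of $cu$ linear forms. The graded Betti numbers do not change, and the socle degree is $cu-u$. ∎

Fix such a ring $R$, and note that $s\ge6$. The complete resolution of $K$ over $R$ contains the map $R(-s)\to R$ given by the socle. We use the familiar device of taking cosyzygies to place this map in homological degree $p+2$.

**Proposition 4.2.** *There is a finitely generated graded $R$-module $L$, generated in degree 1, such that*
$$t_i^Q(L)\le i+1\quad\text{for } i\le p+1,\qquad t_{p+2}^Q(L)=s+p+1 .$$

*Proof.* Let $P$ be the minimal $R$-free resolution of $K$, and put $G_b=\operatorname{Hom}_R(P_{p+1-b},R)$ for $0\le b\le p+1$. Since $R$ is self-injective, there is an exact sequence
$$0\longrightarrow K(-s)\longrightarrow G_{p+1}\longrightarrow\cdots\longrightarrow G_1\longrightarrow G_0\longrightarrow M\longrightarrow0,$$
which defines $M$. Break it into short exact sequences $0\to Z_{b+1}\to G_b\to Z_b\to0$, with $Z_0=M$ and $Z_{p+2}=K(-s)$.

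The generators of $P_k$ have degree at least $k$, so those of $G_b$ have degree at most $b-p-1$. By Lemma 4.1,
$$t_a^Q(G_b)\le a+b-p\qquad\text{for } a\le p+3 .$$
For $i\le p+2$ and $j>i-p$ the connecting maps are therefore isomorphisms
$$\operatorname{Tor}^Q_i(M)_j\cong\operatorname{Tor}^Q_{i-1}(Z_1)_j\cong\cdots\cong\operatorname{Tor}^Q_0(Z_i)_j .$$
If $i\le p+1$ the last group is zero, since $Z_i$ is a quotient of $G_i$. If $i=p+2$ it is $K$ for $j=s$, and zero otherwise.

Now let $M'=M_{\ge-p}$. The module $M/M'$ vanishes in degrees greater than $-p-1$, so
$$\operatorname{Tor}_i^Q(M')_j\cong\operatorname{Tor}_i^Q(M)_j\qquad\text{for } j>i-p .$$
Thus $t_i^Q(M')\le i-p$ for $i\le p+1$, and $t^Q_{p+2}(M')=s$. In particular $M'$ is generated in degree $-p$. The module $L=M'(-p-1)$ has the required properties. ∎

*Proof of Theorem 3.* Let $A=R\oplus L$ be the idealization of $L$, in which $L^2=0$. This is an Artinian ring generated in degree 1. Write $A=S/I_2$, where $S=Q[z_1,\dots,z_e]$ and the $z_k$ map to a basis of $L_1$. The ideal $I_2$ is $\mathfrak m$-primary and contains no linear forms.

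Consider the exact sequence of $S$-modules
$$0\longrightarrow L\longrightarrow A\longrightarrow R\longrightarrow0 .$$
The $z_k$ annihilate both $L$ and $R$. For $X=L$ or $X=R$ we therefore have
$$\operatorname{Tor}_i^S(X)=\bigoplus_{a\le i}\operatorname{Tor}_a^Q(X)\otimes\textstyle\bigwedge^{i-a}\bigl(K(-1)^e\bigr).$$
It follows that $t_i^S(R)\le i+1$ for $i\le p+3$, that $t_i^S(L)\le i+1$ for $i\le p+1$, and that $t^S_{p+2}(L)=s+p+1$. Since $s+p+1>p+4\ge t^S_{p+3}(R)$, the long exact sequence in Tor gives
$$t_i^S(A)\le i+1\quad\text{for } i\le p+1,\qquad t_{p+2}^S(A)=s+p+1 .$$
Thus $I_2$ is generated by quadrics and is linear for $p$ steps. The case $p=1$, $u=2$ is Example 2.

For arbitrary $d\ge2$, choose $u$ so that $s>\max(d,C)$, and let $I=(I_2)_{\ge d}$. This is an $\mathfrak m$-primary ideal generated in degree $d$. In the exact sequence
$$0\longrightarrow I_2/I\longrightarrow S/I\longrightarrow A\longrightarrow0$$
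the first module vanishes in degrees greater than $d-1$, so $t_i^S(I_2/I)\le d-1+i$ for all $i$. Hence $t_i^S(S/I)\le d-1+i$ for $i\le p+1$, which says that $I$ is linear for $p$ steps. Moreover,
$$\operatorname{Tor}^S_{p+2}(S/I)_j\cong\operatorname{Tor}^S_{p+2}(A)_j\qquad\text{for } j>d+p+1.$$
Therefore $t^S_{p+2}(S/I)=s+p+1>C$. ∎
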